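\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CP}{{\mathbb{CP}^\infty}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\BSpin}{B\mathit{Spin}}
\newcommand{\BString}{B\mathit{String}}

\title{The $q$-expansion principle for $\BString$ and the higher connective covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Laures proved that a $TMF_1(3)$-characteristic class of spin bundles is the same as a $q$-series of $K$-theory classes with modular Chern character. We decide which connective covers of $BO$ and $BU$ obey this principle, integrally and at every level $\Gamma_1(n)$ with $n\geq 3$. All of them do, except $BO$ and $BSO$ at odd level. In particular the principle holds for $\BString$ at the prime 2, where it had been thought to fail. We also show that the cohomology of $\BString$ and of each higher cover is a power series ring, without any localization.
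\end{abstract}
\maketitle

\section{Introduction and statement of results}

Candidates for characteristic classes in elliptic cohomology usually arise as power series in $q$ whose coefficients are virtual vector bundles. One then has to decide whether such a series comes from an elliptic class, and whether it determines that class. The topological $q$-expansion principle answers both questions by means of the Chern character.

Fix $n\geq 3$. Let $E=TMF_1(n)$, let $K_{Tate}=K[1/n]((q))$, and let $\lambda:E\to K_{Tate}$ be Miller's elliptic character \cite{Mi}. We say that a space $X$ \emph{satisfies the $q$-expansion principle} if
\begin{equation}\label{square}
\begin{aligned}
\xymatrix{E^*X\ar[r]^\lambda\ar[d]&K_{Tate}^*X\ar[d]\\
H^*(X;E^*\otimes\QQ)\ar[r]&H^*(X;K_{Tate}^*\otimes\QQ)}
\end{aligned}
\end{equation}
is a pullback. The vertical maps are the Chern--Dold characters.

Laures established the principle under exactness conditions in \cite{La99}; these cover $\BString$ at odd primes. The main theorem of \cite{La} is the principle for $X=\BSpin$ and $n=3$. For $\BString$ at the prime 2, the cohomology ring has been computed after $K(2)$-localization. It is then a power series ring on the Pontryagin classes and one further class $r$ \cite[Theorem 1.3]{La}. Laures and Olbermann \cite{LO} gave an explicit $r$ and showed that these classes generate a power series subring of the unlocalized cohomology. The introduction of \cite{La} states, without proof, that the principle holds for $\BString$ only at odd primes.

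Our first result corrects this statement and settles every stage of both Whitehead towers. We write $X\cov k$ for the $(k-1)$-connected cover of $X$, so that $BO\cov4=\BSpin$ and $BO\cov8=\BString$.

\begin{thm}\label{main}
Let $n\geq3$ and $k\geq1$.
\begin{enumerate}
\item The space $BU\cov k$ satisfies the $q$-expansion principle.
\item The space $BO\cov k$ satisfies it if and only if $k\geq3$ or $n$ is even.
\end{enumerate}
\end{thm}

Thus a string characteristic class is determined by its $q$-expansion, and every $q$-series with modular Chern character occurs. The same holds for fivebrane bundles ($k=9$) and for all higher structures.

The proof goes through homology. In \cite{La} it was left open whether $E_*\BSpin$ is even. We show that it is even and projective, and from $\BString$ on we obtain the following integral form of \cite[Theorem 1.3]{La}.

\begin{thm}\label{ring}
Let $X$ be $BO\cov k$ with $k\geq5$, or $BU\cov k$ with $k\geq1$. Then $E_*X$ is a free $E_*$-module on even generators, and there is an isomorphism of algebras
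$$E^*X\cong E^*[\![y_1,y_2,\ldots]\!]$$
with all $y_i$ of even degree.
\end{thm}

Here the power series ring consists of all homogeneous formal sums of monomials. The $y_i$ are not given by explicit formulas.

Connective covers are only one way to refine a string structure. For a general refinement there is a purely rational criterion.

\begin{thm}\label{refine}
Let $B$ be $\BString$ or $BU\cov6$. Let $f:X\to B$ be a map whose homotopy fibre is $3$-connected and has finitely many nonzero homotopy groups, all finitely generated. Then $X$ satisfies the $q$-expansion principle if and only if $f$ is injective in rational homology. In that case $E_*X$ is even and projective.
\end{thm}

For example, the principle survives if one kills finitely many integral classes of degree at least 5 which form a regular sequence rationally.

The proofs have two steps. In Section \ref{string} we compute $E_*\BString$ from the fibration $\mathit{Spin}/SU\to BU\cov6\to\BString$. This fibration and the real structures attached to it have been studied in Morava $K$-theory by Kitchloo, Laures and Wilson \cite{KL,KLW}; see also \cite{Pe}. We adapt that idea, and show that the fibre splits off over $E_*$ itself.

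The higher covers are treated in Section \ref{higher}. They have the same $K(1)$- and $K(2)$-homology as $\BString$ or $BU\cov6$, but different rational homology. One has to show that the rational classes which disappear are $p$-adic limits of those which remain. This comes from the fact that the module $\Lambda$ spanned by the coefficients of the elliptic logarithm satisfies $\Lambda^2=E_*\otimes\QQ$. Theorem \ref{ring} is proved in Section \ref{rings}, and the two exceptions are dealt with in Section \ref{bottom}.

\section{Topological modular forms and projective modules}\label{prelim}

We first collect the standard facts about $E$ which we need (compare \cite[\S2]{La}). It is a Landweber exact $E_\infty$-ring spectrum. Its coefficient ring $R=E_*$ is the ring of $\Gamma_1(n)$-modular forms over $\ZZ[1/n]$, meromorphic at the cusps, with weight $i$ in degree $2i$. This is a countable Noetherian domain of characteristic zero in which the discriminant $\Delta$ is a unit. For $n=3$ we have
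$$R=\ZZ[1/3][a_1,a_3,\Delta^{-1}],\qquad \Delta=a_3^3(a_1^3-27a_3).$$
For $n\geq4$ the $R_0$-module $R_2$ is invertible and $R_{2i}=R_2^{\otimes i}$. We write $M_\QQ$ for $M\otimes\QQ$.

Fix a complex orientation $x$. We write $x\oplus x'$ for its formal group law and $\bar x$ for the inverse of $x$. Over a residue field of positive characteristic this law has height 1 or 2. By the classical $q$-expansion principle \cite[\S1.6]{Ka}, the map $R\to(K_{Tate})_*$ is injective with torsion free cokernel. In other words, \eqref{square} is a pullback when $X$ is a point.

\begin{lemma}\label{uct}
If $E_*X$ is projective, then $D^*X\cong\Hom_R(E_*X,D_*)$ for every $E$-module spectrum $D$, and $X$ satisfies the $q$-expansion principle.
\end{lemma}
\begin{proof}
The module $E\wedge X_+$ is a retract of a wedge of suspensions of $E$, which gives the first claim. Hence \eqref{square} is obtained from the square for a point by applying the left exact functor $\Hom_R(E_*X,-)$.
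\end{proof}

The letter $\kappa$ always denotes a residue field of the ungraded ring $R$, and the modules $M\otimes_R\kappa$ are called the \emph{fibres} of $M$. Projectivity of graded modules and splitting of homogeneous maps can be tested after forgetting the grading.

\begin{lemma}\label{fibres}
Let $C$ be a chain complex of flat $R$-modules in degrees $\geq0$. Suppose $H_i(C\otimes\kappa)=0$ for all $i>0$ and all $\kappa$. Then $H_i(C\otimes M)=0$ for all $i>0$ and all modules $M$. In particular $H_0C$ is flat.
\end{lemma}
\begin{proof}
By colimits and prime filtrations it suffices to treat $M=R/\mathfrak p$ with $\mathfrak p$ prime. By Noetherian induction we may assume the claim for all larger primes, and hence for $R/(\mathfrak p,a)$ whenever $a\notin\mathfrak p$. Then each such $a$ acts injectively on $H_i(C\otimes R/\mathfrak p)$. So this module embeds in $H_i(C\otimes\kappa(\mathfrak p))=0$.
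\end{proof}

\begin{cor}\label{pure}
\begin{enumerate}
\item A map of flat modules which is injective on all fibres is a pure monomorphism with flat cokernel. If it is bijective on all fibres, it is an isomorphism.
\item A countably generated pure submodule of a projective module is projective.
\item Let $M\to N\to N'$ be a complex with $M$ flat, $N$ and $N'$ projective, and $N$ countably generated. If $0\to M\otimes\kappa\to N\otimes\kappa\to N'\otimes\kappa$ is exact for all $\kappa$, then $M\to N$ is split injective.
\end{enumerate}
\end{cor}
\begin{proof}
For (1) apply the lemma to a complex with two terms, and note that a flat module with zero generic fibre is zero. Part (2) is due to Raynaud and Gruson \cite[II.2]{RG}: a pure submodule of a projective module is flat and Mittag-Leffler, and a countably generated module with these properties is projective. In (3), the module $N/M$ is flat by (1), and $N/M\to N'$ is injective on all fibres. So $N/M$ is projective by (1) and (2).
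\end{proof}

For an even projective module $P$ let $\Gamma(P)=\bigoplus_m(P^{\otimes m})^{\Sigma_m}$ be the divided power coalgebra. It is the cofree conilpotent cocommutative coalgebra on $P$, and $P$ is its module of primitives. The functor $\Gamma$ commutes with base change and takes direct sums to tensor products. A map of coaugmented coalgebras $\Gamma(P)\to\Gamma(P')$ which is bijective on primitives is an isomorphism, as one sees by filtering by $m$. If $P$ is free, then the dual of $\Gamma(P)$ is a power series ring.

\section{The $E$-homology of $\BString$ and $\BSpin$}\label{string}

Among the spaces in the $\Omega$-spectra of $ko$ and $ku$ are
$$\underline{ko}_4=BSp,\quad \underline{ku}_4=BSU,\quad \underline{ku}_6=BU\cov6,\quad \underline{ko}_8=\BString.$$
Put $W=\underline{ko}_6=\mathit{Spin}/SU$. Wood's cofibre sequence $ko\to ku\to\Sigma^2ko$ gives a fibration of infinite loop spaces
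\begin{equation}\label{wood}
W\lra BU\cov6\lra\BString.
\end{equation}
Its first map is the double delooping of the forgetful map $\gamma:BSp\to BSU$. For $G=BSp$ or $BSU$ let $Q(G)$ be the module of indecomposables of $E_*G$.

\begin{lemma}\label{deloop}
For these two spaces $Q(G)$ is free, and there is an isomorphism of coalgebras $E_*B^2G\cong\Gamma(Q(G))$. The double suspension identifies $Q(G)$ with the primitives of $E_*B^2G$.
\end{lemma}
\begin{proof}
The ring $H_*(G;\ZZ)$ is polynomial on even generators. The bar spectral sequence for $BG$ is generated by its first filtration and collapses. So $H_*(BG;\ZZ)$ is exterior on the suspensions of these generators. The bar spectral sequence for $B^2G$ then starts from the divided powers on the double suspensions. It is even and collapses too. Hence $H^*(B^2G;\ZZ)$ is polynomial on generators dual to the double suspensions. The Atiyah--Hirzebruch spectral sequences of $G$ and $B^2G$ collapse, and lifting generators gives the result for $E$.
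\end{proof}

\begin{prop}\label{split}
The map $\gamma:Q(BSp)\to Q(BSU)$ is split injective.
\end{prop}
\begin{proof}
Let $\tau$ be complex conjugation on $BSU$, so that $\tau\gamma=\gamma$. By Corollary \ref{pure}(3) it is enough to show that
\begin{equation}\label{Qseq}
0\lra Q(BSp)\stackrel{\gamma}{\lra}Q(BSU)\stackrel{1-\tau}{\lra}Q(BSU)
\end{equation}
is exact on each fibre. We pass to duals over $\kappa$.

Put $y=x\bar x$. The ring $\kappa[\![x]\!]$ is free over $\kappa[\![y]\!]$ on $1$ and $x$. The series $x-\bar x$ is a unit multiple of $[2](x)\neq0$. Hence $\kappa[\![y]\!]$ is exactly the ring of series invariant under $x\mapsto\bar x$. Since $E_*BSp$ is polynomial on $\tilde E_*\mathbb{HP}^\infty$, the dual of $Q(BSp)\otimes\kappa$ is $y\kappa[\![y]\!]$.

By \cite[Theorem 2.29]{AHS}, the map $(1-L_1)(1-L_2):\CP\times\CP\to BSU$ identifies ring homomorphisms out of $E_*BSU$ with normalized symmetric multiplicative 2-cocycles on the formal group. Applying this to $\kappa[\epsilon]/\epsilon^2$ shows that the dual of $Q(BSU)\otimes\kappa$ is the space $Z$ of symmetric series $u(x,x')$ with $u(x,0)=0$ and
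$$u(x,x')+u(x\oplus x',x'')=u(x',x'')+u(x,x'\oplus x'').$$
Conjugation acts by $\tau u=u(\bar x,\bar x')$. As $L+\bar L-2=-(1-L)(1-\bar L)$, the dual of $\gamma$ is $-\rho$, where $\rho u=u(x,\bar x)$. So we have to prove the exactness of
$$Z\stackrel{1-\tau}{\lra}Z\stackrel{\rho}{\lra}y\kappa[\![y]\!]\lra0.$$

For $g\in x\kappa[\![x]\!]$ let $\delta g=g(x)+g(x')-g(x\oplus x')\in Z$. Then
\begin{equation}\label{ids}
\rho\delta g=g(x)+g(\bar x),\qquad (1+\tau)u=\delta\rho u.
\end{equation}
To see the second identity, write $u(a,b)=s(a)+s(b)-s(a\oplus b)$ for the section $s$ of the commutative extension defined by $u$. Then $(\rho u)(a)=s(a)+s(\bar a)$.

Suppose $2\neq0$ in $\kappa$. For $g\in y\kappa[\![y]\!]$ we have $g=\rho\delta(g/2)$. If $\rho u=0$, then $\tau u=-u$ by \eqref{ids}, so $u=(1-\tau)(u/2)$.

Suppose $\kappa$ has characteristic 2, and let $h\in\{1,2\}$ be the height. The invariant series $x+\bar x=x-\bar x$ has order $2^h$, so it is a unit multiple of $y^{2^{h-1}}$. Hence the image of $\rho\delta$ is $y^{2^{h-1}}\kappa[\![y]\!]$. By Lubin and Tate \cite[Proposition 2.6]{LT}, the quotient of $Z$ by the image of $\delta$ is zero if $h=1$. If $h=2$, it is spanned by a cocycle $u_1=xx'+\cdots$, and then $\rho u_1=y+\cdots$. In both cases $\rho$ is onto.

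Now let $\rho u=0$, and write $u=\delta g+cu_1$, omitting the last term if $h=1$. For $h=2$ the coefficient of $y$ in $\rho u$ is $c$, so $c=0$. Thus $g(x)=g(\bar x)$, and $g=\rho u'$ for some $u'\in Z$. Therefore $u=\delta\rho u'=(1-\tau)u'$.
\end{proof}

\begin{thm}\label{stringhom}
The module $E_*BU\cov6$ is projective over $E_*W$. There is an isomorphism of coalgebras $E_*\BString\cong\Gamma(P)$ with $P$ even and projective.
\end{thm}
\begin{proof}
Write $Q(BSU)=Q(BSp)\oplus P$. By Lemma \ref{deloop} we may regard $\Gamma(P)$ as a subcoalgebra of $E_*BU\cov6$. The Pontryagin product gives a map
$$E_*W\otimes\Gamma(P)\lra E_*BU\cov6$$
of coalgebras and of $E_*W$-modules. Both sides are divided power coalgebras and the map is bijective on primitives, so it is an isomorphism. Hence the bar spectral sequence
$$\Tor^{E_*W}(E_*BU\cov6,R)\Longrightarrow E_*\BString$$
of \eqref{wood} is concentrated on its edge, and $\Gamma(P)\to E_*\BString$ is an isomorphism.
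\end{proof}

The same fibre $W$ gives the homology of $\BSpin$.

\begin{prop}\label{spin}
The module $E_*\BSpin$ is even and projective.
\end{prop}
\begin{proof}
Realification is an isomorphism from $\pi_4BSU$ to $\pi_4\BSpin$. So the composite $W\to BU\cov6\to BSU$ fits into a fibration $W\to BSU\to\BSpin$ of infinite loop spaces. Write $\kappa Y=E_*Y\otimes\kappa$ when $Y$ is one of $W$, $BU\cov6$, $BSU$, $BU$. We claim:
\begin{enumerate}
\item[(a)] $\kappa BSU$ is flat over $\kappa W$;
\item[(b)] the map $\kappa BSU\otimes_{\kappa W}\kappa\to\kappa BU$ induced by $BSU\to\BSpin\to BU$ is injective.
\end{enumerate}
If $2\neq0$ in $\kappa$, both are clear: after inverting 2 the fibration splits and $\BSpin$ is a retract of $BU$.

Let $\kappa$ have characteristic 2 and height $h$. Over $\bar\kappa$ the formal group law is isomorphic to that of $K(h)$. The four spaces have free $MU$-homology, so the Hopf algebras $\kappa Y$ and the maps between them become base changes of those in $K(h)$-homology. We may therefore work with $K(h)$ and put $v_h=1$.

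By \cite{AS}, $K(h)_*BSU$ is the quotient of $K(h)_*BU\cov6$ by the ideal generated by the augmentation ideal of $K(h)_*K(\ZZ,3)$. By \cite{RW,JW} that augmentation ideal is zero for $h=1$ and is generated by idempotents for $h=2$. So the quotient map is flat, and (a) follows from Theorem \ref{stringhom}. The bar spectral sequence now identifies the source in (b) with $K(h)_*\BSpin$. This injects into $K(h)_*BU$ for $h\leq2$ by \cite[Theorem 1.1]{KL}.

By (a), Lemma \ref{fibres} applies to the bar complex which computes the groups $\Tor^{E_*W}(E_*BSU,R)$. Hence $E_*\BSpin=E_*BSU\otimes_{E_*W}R$, and this module is flat. By (b) and Corollary \ref{pure} it is pure in $E_*BU$, and so it is projective.
\end{proof}

\section{The higher connective covers}\label{higher}

Let $\log x=\sum_{j\geq1}m_jx^j$ be the logarithm of the formal group law. Let $\Lambda\subset R_\QQ$ be the $R$-module spanned by the $m_j$. It contains $m_1=1$.

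\begin{lemma}\label{log}
The products of two elements of $\Lambda$ span $R_\QQ$, that is, $\Lambda^2=R_\QQ$.
\end{lemma}
\begin{proof}
It suffices to show that $p^{-j}\in\Lambda^2$ for all primes $p\nmid n$ and all $j$. Let $v_1$ be the coefficient of $x^p$ in $[p](x)$ and put $I=(p,v_1)$. Let $\ell$ be the image of $\log x$ in $(\Lambda/I\Lambda)[\![x]\!]$. Then
$$\ell([p](x))=p\,\ell(x)=0.$$
Since the height is at most 2, the series $[p](x)$ has an invertible leading coefficient modulo $I$. Hence $\ell=0$, which means that $\Lambda=I\Lambda$.

The same argument applies to the ideal $(p)$ after inverting $v_1$. It shows that $\Lambda[v_1^{-1}]$ is $p$-divisible. Thus $v_1^ap^{-j}\in\Lambda$ for some $a$. Also $p^jp^{-j}\in\Lambda$, so $p^{-j}I^{a+j}\subset\Lambda$. Therefore
$$p^{-j}\in p^{-j}\Lambda=p^{-j}I^{a+j}\Lambda\subset\Lambda^2.\qedhere$$
\end{proof}

The Pontryagin ring $E_*\CP$ is a subring of $R_\QQ[t]$, where $t$ generates $H_2\CP$. Its basis $\beta_j$ dual to the powers of $x$ satisfies $\sum\beta_jx^j=\exp(t\log x)$. Let $N=\tilde E_*\CP$ be its augmentation ideal.

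\begin{cor}\label{jets}
For all $k\geq2$ we have $N^2+t^kR_\QQ[t]=t^2R_\QQ[t]$.
\end{cor}
\begin{proof}
For $j\geq1$ we have $\beta_j\equiv m_jt$ modulo $t^2$. Let $i\geq2$. The elements of $N^i\subset N^2$ are divisible by $t^i$, and their coefficients of $t^i$ run through $\Lambda^i=R_\QQ$. The claim follows by descending induction on $i<k$.
\end{proof}

From now on $B$ is $BU\cov6$ or $\BString$. Let $H=E_*B$ and let $P$ be its module of primitives. By Section \ref{string} we have $H\cong\Gamma(P)$ with $P$ projective. For $k\geq3$ let $A_k\subset H_\QQ$ be the image of $(E_*BU\cov{2k})_\QQ$ under $BU\cov{2k}\to BU\cov6\to B$. It is an $R_\QQ$-subalgebra.

\begin{prop}\label{dense}
For all $k\geq3$ we have
$$P+(P_\QQ\cap A_k)=P_\QQ\qquad\mbox{and}\qquad H+A_k=H_\QQ.$$
\end{prop}
\begin{proof}
The map $BU\cov6\to\BString$ is rationally onto, both on homology and on primitives. So it is enough to treat $B=BU\cov6$.

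Let $s_j\in H_{2j}(B;\QQ)$ be the primitive class on which the Chern character takes the value 1. Then $H_\QQ=R_\QQ[s_3,s_4,\ldots]$ and $A_k=R_\QQ[s_k,s_{k+1},\ldots]$. Consider the map
$$\theta:S^2\wedge\CP\wedge\CP\lra BU\cov6$$
which classifies $(L_0-1)(L_1-1)(L_2-1)$. Its source is a suspension, so $\theta_*$ takes reduced classes to primitives. Since $ch(L-1)$ takes the value 1 on $t^a$ for each $a\geq1$, we find
$$\theta_*([S^2]\otimes t^a\otimes t^b)=s_{a+b+1}\qquad(a,b\geq1).$$
Hence $P$ contains the image of $N^2$ under the isomorphism $t^2R_\QQ[t]\to P_\QQ$ which sends $t^j$ to $s_{j+1}$. The first equation now follows from Corollary \ref{jets}.

For the second, put $\bar A=\bigcap_{m\geq1}(A_k+mH)$. This subgroup of $H_\QQ$ contains $R_\QQ$. It also contains $P_\QQ$, as one sees by multiplying the first equation by $m$. It remains to show that $\bar A$ is closed under products.

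Let $\alpha,\beta\in\bar A$ and $m\geq1$. Choose $d\geq1$ with $d\alpha\in H$, and then $\beta'\in A_k$ with $\beta-\beta'\in mdH$. Choose $e\geq1$ with $e\beta'\in H$, and then $\alpha'\in A_k$ with $\alpha-\alpha'\in meH$. Then
$$\alpha\beta-\alpha'\beta'=\alpha(\beta-\beta')+(\alpha-\alpha')\beta'\in mH.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{refine}]
For $j\geq4$ and $\pi$ finitely generated, $K(\pi,j)$ is $K(1)$- and $K(2)$-acyclic at all primes \cite{RW,JW}. So the same is true of the fibre of $f$, and hence of the cofibre $C$ of $\Sigma^\infty_+f$. For $p\nmid n$ the Bousfield class of $E_{(p)}$ is that of $K(0)\vee K(1)\vee K(2)$ \cite[Corollary 1.12]{Ho}. It follows that every prime acts invertibly on $E_*C$, so that $E_*C=(E_*C)_\QQ$.

Let $U$ be the kernel and $V$ the image of $f_*:(E_*X)_\QQ\to H_\QQ$. The modules $U$ and $H_\QQ/V$ are obtained from rational homology by extension of scalars, so they are free over $R_\QQ$. The module $E_*C$ is an extension of a shift of $U$ by $H_\QQ/V$.

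For large $k$ the map $BU\cov{2k}\to B$ lifts to $X$, because all obstruction groups vanish. Hence $A_k\subset V$, and $H\to H_\QQ/V$ is onto by Proposition \ref{dense}. The long exact sequence of $f$ therefore breaks into
\begin{equation}\label{two}
0\to U\to E_*X\to M\to0,\qquad 0\to M\to H\to H_\QQ/V\to0.
\end{equation}
As $H_\QQ/V$ is flat over $R$, the countable submodule $M$ is pure in $H$. So it is projective by Corollary \ref{pure}(2). If $f$ is rationally injective, then $U=0$ and Lemma \ref{uct} completes the proof.

Suppose $U\neq0$. Since $M$ is projective, $E\wedge X_+$ splits off a module with homotopy $U$. So it splits off a suspension of $E\wedge S\QQ$, where $S\QQ$ is the Moore spectrum. If \eqref{square} were a pullback for $X$, it would be one for $S\QQ$. In degree 1 this would make
$$\Ext_\ZZ(\QQ,R_0)\lra\Ext_\ZZ(\QQ,S),\qquad S=\ZZ[1/n]((q)),$$
injective. As $\Hom(\QQ,S)=0$, its kernel is $\Hom(\QQ,S/R_0)$. We show that this group is not zero.

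There is an element $g\in R_0$ whose $q$-expansion is nonzero and has positive order. For instance, divide the discriminant of the curve by that of its quotient by the marked point; on $\mathit{Tate}(q^n)$ this gives $\Delta(q^n)/\Delta(q)$. The series $\sum_m\epsilon_m\,m!\,g^m$ with $\epsilon_m\in\{0,1\}$ form an uncountable subset of $S$. In the torsion free group $S/R_0$ each of them is divisible by all positive integers. Since $R_0$ is countable, $S/R_0$ contains a copy of $\QQ$.
\end{proof}

\section{The cohomology rings}\label{rings}

\begin{proof}[Proof of Theorem \ref{ring}]
The cases $BU$ and $BSU$ are classical. In all other cases $X$ is a connective cover of $B$, possibly $B$ itself. The map $X\to B$ satisfies the hypotheses of Theorem \ref{refine} and is rationally injective. So $H'=E_*X$ is projective, and $V=H'_\QQ$ is a polynomial algebra on primitive generators. These lie in all sufficiently large degrees divisible by 2 in the unitary case, and by 4 in the orthogonal case.

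We first show that $H'$ is a divided power coalgebra. Put $P'=P\cap V$. By \eqref{two} and Proposition \ref{dense} there are exact sequences
$$0\to H'\to H\to H_\QQ/V\to0,\qquad 0\to P'\to P\to P_\QQ/P'_\QQ\to0,$$
whose right hand terms are free over $R_\QQ$. In particular $P'$ is flat. Also $H'$ is a pure subcoalgebra of $H$, and hence is conilpotent.

For each $\kappa$, the coalgebra $H'\otimes\kappa$ is a divided power coalgebra with primitives $P'\otimes\kappa$. In positive characteristic this holds because the two sequences give $H'\otimes\kappa=H\otimes\kappa$ and $P'\otimes\kappa=P\otimes\kappa$. In characteristic zero it follows from the description of $V$.

Let $J$ be the augmentation ideal of $H'$. Corollary \ref{pure}(3) applies to
$$P'\lra J\lra J\otimes J,$$
where the second map is the reduced coproduct. So $P'$ is projective and there is a retraction $J\to P'$. By cofreeness it induces a coalgebra map $H'\to\Gamma(P')$. On each fibre this map is bijective on primitives and hence bijective. By Corollary \ref{pure}(1) it is an isomorphism.

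It remains to show that $P'$ is free, for then $H'$ is free and Lemma \ref{uct} identifies $E^*X$ with a power series ring. We use a theorem of Bass \cite[Theorem 3.1]{Ba}: over a Noetherian ring, not necessarily commutative, a countably generated projective module is free if its reduction modulo each maximal two-sided ideal is not finitely generated.

Since $\Delta$ is a unit, even graded $R$-modules are the same as modules over the ring of degree zero endomorphisms of $\bigoplus_{i=0}^{11}\Sigma^{2i}R$. This ring is finite over $R_0$. Its simple modules correspond to the even shifts of $R/\mathfrak m$, for the maximal homogeneous ideals $\mathfrak m$. So we must check that $P'/\mathfrak mP'$ is infinite dimensional in every even degree.

If $R/\mathfrak m$ has a unit in degree 2, this holds because $P'$ has infinite rank. Otherwise $n=3$ and $a_1\in\mathfrak m$. Then $R/a_1=\ZZ[1/3][a_3^{\pm1}]$, and in each degree $P'/a_1P'$ is a free $\ZZ[1/3]$-module. Its rank is the number of generators of $V$ in that degree modulo 6. This number is infinite for every even degree.
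\end{proof}

\section{The bottom of the tower}\label{bottom}

\begin{prop}\label{BSO}
Let $n$ be odd. Then $E^*BSO$ and $E^*BO$ contain nonzero classes whose elliptic and Chern--Dold characters both vanish.
\end{prop}
\begin{proof}
As $BSO$ is a retract of $BO$, it suffices to treat $BSO$. Let $Y=K(\ZZ/2,2)$ and let $\mu:\mathbb{RP}^\infty\times\mathbb{RP}^\infty\to Y$ be the cup product. The product $(\xi_1-1)(\xi_2-1)$ of the reduced Hopf bundles is orientable, and its second Stiefel--Whitney class is $\mu$. So $\mu$ factors through $w_2:BSO\to Y$.

By \cite{RW,JW}, the space $Y$ is $K(1)$-acyclic, $K(2)_*Y$ is even, and $\mu$ is nonzero in reduced $K(2)$-homology at the prime 2. Moreover $Y$ is acyclic for $\ZZ[1/2]$-homology. Hence both characters vanish on $\tilde E^*Y$. By chromatic fracture, this group does not change if $E$ is replaced by its $K(2)$-localization at 2. Since $K(2)_*Y$ is even, it therefore maps onto the reduced $E/(2,v_1)$-cohomology of $Y$ \cite[Propositions 2.5 and 8.4]{HS}.

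Because $n$ is odd, $E/(2,v_1)$ is a nonzero wedge of suspensions of $K(2)$. So there is a class $c\in\tilde E^*Y$ with $\mu^*c\neq0$. Then $w_2^*c$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{ring} and Proposition \ref{spin}, the module $E_*X$ is projective for every $X=BU\cov k$ and for $X=BO\cov k$ with $k\geq3$. If $n$ is even, then $\BSpin\to BSO\to BO$ are $E_*$-equivalences, so the same holds for $k=1,2$. In all these cases Lemma \ref{uct} gives the pullback. The remaining cases are excluded by Proposition \ref{BSO}.
\end{proof}

\begin{remark}
All results above concern stable bundles. The proofs use the Pontryagin product, both in Theorem \ref{stringhom} and in Proposition \ref{dense}. They do not decide for which ranks $d$ the space $B\mathit{String}(d)$ satisfies the principle, and we leave that question open.
\end{remark}

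\end{document}
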